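\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kk}{\Bbbk}
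\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lot}{\otimes^{\mathbf L}}

\title{Polyhereditary covers of affine KLR algebras via Gorenstein projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct polynomial quasihereditary covers of the KLR algebras of all affine ADE types, over any field and for any convex preorder. The covers are compatible with the categorified PBW basis, and carry exact induction and restriction functors. Maksimau and Minets obtained PBW-compatible covers for the Kronecker quiver from ersatz parity sheaves. Our construction is algebraic. We prove that, in any affine type, a suitable monoidal cover of the imaginary semicuspidal algebras lifts to the KLR algebras. We then produce such a cover in types ADE from divided powers of modules over the zigzag algebra.
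\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The quiver Hecke (KLR) algebras $R(\alpha)$ categorify one half of a quantum group~\cite{KL}. In finite type, each convex order on the positive roots makes $R(\alpha)$ a polynomial quasihereditary algebra, whose standard modules categorify a PBW basis~\cite{Kat,BKM,Kle}. Following~\cite{MM2}, we call such algebras \emph{polyhereditary}.

In affine type $R(\alpha)$ is still stratified by Kostant partitions. This was proved for symmetric types in characteristic zero by McNamara~\cite{McN} and in large characteristic by Kleshchev--Muth~\cite{KM1}, and then in general by Murata~\cite{Mur1}. However, the strata now involve the imaginary semicuspidal algebras, which are not polyhereditary. Already the first of them is Morita equivalent, in types ADE, to a polynomial ring over a zigzag algebra~\cite{KM2}.

Maksimau and Minets~\cite{MM2} raised the problem of finding polyhereditary covers, and solved it for the Kronecker quiver by gluing ersatz parity sheaves. They showed that this gluing cannot produce the PBW stratification in type $A_2^{(1)}$. They also noted that quiver Schur algebras of cyclic quivers are polyhereditary, but for an order incompatible with the PBW basis. In types $D$ and $E$ there is a further obstacle: no polyhereditary cover of the first imaginary stratum has a duality (Remark~\ref{rmk:duality}), whereas Ext-algebras of self-dual sheaves do.

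\subsection*{Covers in all types ADE}
We solve the problem for all affine quivers. A \emph{cover} of $R$ is an algebra $A=\End_R(Y)^\op$, where $Y$ has $R$ as a direct summand. Thus $R=eAe$ for an idempotent $e$, and the functor $M\mapsto eM$ is fully faithful on projectives. Write $\Lambda_n$ for the ring of symmetric polynomials in $n$ variables.

\begin{thmintro}[Section~\ref{sec:covers}]\label{thm:A}
Let $R(\alpha)$ be the KLR algebras of a quiver of type $A_\ell^{(1)}$, $D_\ell^{(1)}$ or $E_\ell^{(1)}$ over an arbitrary field, and fix a convex preorder. Put $r=\ell+1$ in type $A$, and $r=3\ell$ in types $D$, $E$. There exist covers $A(\alpha)$ of $R(\alpha)$ with the following properties.
\begin{enumerate}
\item $A(\alpha)$ is polyhereditary. Its strata are labelled by pairs $(\kappa,\lambda)$, where $\kappa$ is a Kostant partition of $\alpha$ with multiplicities $m_\beta$, and $\lambda=(\lambda^1,\ldots,\lambda^r)$ is a multipartition of $m_\delta$. The corresponding polynomial algebra is
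\[
\bigotimes_{\beta\text{ real}}\Lambda_{m_\beta}\otimes\bigotimes_{v,a}\Lambda_{\lambda^v_a-\lambda^v_{a+1}}.
\]
\item The algebras $A(\alpha)$ are related by exact induction and restriction functors, which satisfy the Mackey formula and commute with $M\mapsto eM$.
\item The standard modules are products $\Delta(\kappa_+)\circ\Delta(\lambda)\circ\Delta(\kappa_-)$, where $\kappa_\pm$ are the parts of $\kappa$ above and below $\delta$. The modules $e\Delta(\kappa_\pm)$ are the PBW standard modules, and $e\Delta(\lambda)$ is imaginary semicuspidal.
\end{enumerate}
\end{thmintro}

In particular $A(\alpha)$ has finite global dimension. Truncating by $e$, we also see that in every characteristic $R(\alpha)$ has a finite chain of ideals with subquotients $V\otimes_BV'$, where $B$ is a polynomial ring and $V,V'$ are free of finite rank over $B$.

\subsection*{Lifting from the imaginary stratum}
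A cover of a quotient algebra does not come with an evident lift. The difficulty is to keep all standard modules free over their endomorphism rings. Our main tool provides such lifts, in all affine types and for all parameters. A \emph{tower} is a family of modules which is closed under induction and restriction and has split Mackey filtrations; see Definition~\ref{def:tower}.

\begin{thmintro}[Theorem~\ref{thm:lift}]\label{thm:B}
In any affine type, every polyhereditary tower over the imaginary semicuspidal algebras lifts to a polyhereditary tower over the KLR algebras, and the real strata do not change.
\end{thmintro}

We build the lift one weight at a time. Products of modules of smaller weight have a Gorenstein endomorphism algebra, and the missing modules are Gorenstein projective approximations over it, in the sense of Auslander--Buchweitz~\cite{AB}. The new simple modules have no proper restrictions, and so have no extensions with induced modules. This plays the role of Pirashvili's vanishing lemma for polynomial functors.

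\subsection*{Covering the imaginary stratum}
It remains to find an input for Theorem~\ref{thm:B}.

\begin{thmintro}[Theorem~\ref{thm:imaginary}]\label{thm:C}
In types ADE and over any field, the imaginary semicuspidal algebras carry a polyhereditary tower, with strata labelled by $r$-multipartitions.
\end{thmintro}

We start from a quasihereditary cover of the zigzag algebra. It is the extended zigzag algebra in type $A$, and the Auslander--Dlab--Ringel algebra~\cite{DR} in types $D$, $E$. To this we apply the modified divided powers of Evseev--Kleshchev and Kleshchev--Muth~\cite{EK,KM3}. Proposition~\ref{prop:model} is an affine counterpart of the Schurification theorem of~\cite{KM4}. The comparison with semicuspidal algebras builds on~\cite{KM2} and on the idea of faces from~\cite{MT}. For the Kronecker quiver the relevant lattice was found in~\cite{MM1,MM2}; related affine web categories appear in~\cite{DKM}.

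We do not construct imaginary towers in the non-symmetric affine types, where quantum Schur algebras appear~\cite{Mur3}. We also prove nothing about wild quivers.

\subsection*{Organisation}
Section~\ref{sec:prereq} collects the results we use. Theorem~\ref{thm:B} is proved in Section~\ref{sec:towers}. In Section~\ref{sec:schur} we study a model for the imaginary tower, and in Section~\ref{sec:semicusp} we compare it with the semicuspidal algebras. Theorems~\ref{thm:C} and~\ref{thm:A} follow in Section~\ref{sec:covers}.

\section{Prerequisites}\label{sec:prereq}
Let $\kk$ be a field. Our algebras are $\ZZ$-graded and Noetherian, with finite-dimensional components which vanish in very negative degrees. Modules are graded and finitely generated, and $\Hom$, $\Ext$ collect all degrees. We write $\add X$ for the category of summands of finite sums of shifts of $X$. A module is \emph{perfect} if it has finite projective dimension.

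\subsection{Polyheredity}
\begin{defn}[cf.~\cite{Kle}]
An idempotent $f\in A$ is \emph{heredity} if $B=fAf$ is a positively graded polynomial algebra, $Af$ and $fA$ are free of finite rank over $B$, and the product map $Af\otimes_BfA\to A$ is injective. A \emph{heredity sequence} is a sequence of idempotents, each of which is heredity modulo the ideal generated by the preceding ones. We say that $A$ is \emph{polyhereditary} if it has a heredity sequence generating the unit ideal.
\end{defn}

The subquotients of the resulting chain of ideals are $\Delta_s\otimes_{B_s}\Delta'_s$, where $\Delta_s$, $\Delta_s'$ are the left and right \emph{standard modules}. The \emph{proper standard modules} are $\Delta_s\otimes_{B_s}\kk$ and $\kk\otimes_{B_s}\Delta'_s$. Polyhereditary algebras have finite global dimension~\cite{Kle}, and their simple modules are absolutely simple. They are closed under Morita equivalence, tensor products and field extensions.

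\begin{lem}\label{lem:refine}
Let $\epsilon\in A$ be an idempotent such that $D=\epsilon A\epsilon$ is polyhereditary and $A\epsilon\otimes_D\epsilon A\to A$ is injective. Suppose that $A\epsilon$ and $\epsilon A$ have no higher $\Tor$ with proper standard $D$-modules. Then the heredity sequence of $D$ is a heredity sequence in $A$, and it generates $A\epsilon A$.
\end{lem}
\begin{proof}
The complex $A\epsilon\Lot_D\Delta_s$ becomes concentrated in degree $0$ after applying $-\Lot_{B_s}\kk$. Hence it is a free $B_s$-module placed in degree $0$. The same holds for $\Delta'_s\Lot_D\epsilon A$. Tensoring the chain of ideals of $D$ with $A\epsilon$ and $\epsilon A$ therefore gives a chain of ideals in $A\epsilon A$, with subquotients $(A\epsilon\otimes_D\Delta_s)\otimes_{B_s}(\Delta'_s\otimes_D\epsilon A)$.
\end{proof}

We will also use the graded form of Miyata's lemma.
\begin{lem}\label{lem:Miyata}
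A finite filtration of a module $M$ splits if $M\simeq\gr M$.
\end{lem}
\begin{proof}
For any $T$, the graded dimension of $\Hom(T,-)$ is subadditive in short exact sequences. The isomorphism forces equality at every step of the filtration, so $\Hom(T,-)$ is exact on each step.
\end{proof}

\subsection{Gorenstein algebras}\label{subs:Gor}
An algebra $A$ is \emph{Gorenstein} if it has finite injective dimension over itself on both sides. A module $G$ is then \emph{Gorenstein projective} if $\Ext^{>0}_A(G,A)=0$. Such a module has a coresolution by projectives, and satisfies $\Ext^{>0}(G,V)=0=\Tor_{>0}(V',G)$ for perfect $V,V'$. Any module with an infinite coresolution by Gorenstein projectives is Gorenstein projective. By~\cite{AB}, every module $M$ fits into an exact sequence
\begin{equation}\label{eq:approx}
0\to V\to G\to M\to 0,\qquad G\text{ Gorenstein projective},\quad V\text{ perfect}.
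\end{equation}

\subsection{KLR algebras}
Until the end of Section~\ref{sec:towers}, $R(\alpha)$ is a KLR algebra of any affine type, with any parameters. It is finite over its centre. We denote the simple roots by $\alpha_i$, $i\in I$, and the null root by $\delta$. Thus $R(\alpha_i)=\kk[x]$.

The functors $\Ind_{\beta,\gamma}(M\boxtimes N)=M\circ N$ and $\Res_{\beta,\gamma}$ are exact and preserve projectives~\cite{KL}. We have adjunctions $\Ind\dashv\Res\dashv\Coind$, and $\Coind(M\boxtimes N)$ is a shift of $N\circ M$~\cite{LV}. Since $R(\alpha)=\bigoplus_iR(\alpha-\alpha_i)\circ R(\alpha_i)$, induction on $\alpha$ shows that $R(\alpha)$ is Gorenstein. By adjunction, products of Gorenstein projectives are Gorenstein projective.

The $R$-matrices of~\cite[\S1.3]{KKK} are maps, natural in $N$,
\begin{equation}\label{eq:Rmatrix}
R(\alpha_i)\circ N\to N\circ R(\alpha_i)\to R(\alpha_i)\circ N.
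\end{equation}
Their composite is induced by a homogeneous polynomial in $x$ with central coefficients, whose leading coefficient is a nonzero scalar.

Let $M$, $N$ have weights $\beta$, $\gamma$, and let $\nu=(\nu_1,\ldots,\nu_m)$ be a composition of $\beta+\gamma$. The module $\Res_\nu(M\circ N)$ has a natural \emph{Mackey filtration}, with one layer for each decomposition $\nu_s=\beta_s+\gamma_s$ such that $\sum\beta_s=\beta$. If the corresponding restrictions of $M$, $N$ are $\boxtimes_sM_s$ and $\boxtimes_sN_s$, the layer is a shift of $\boxtimes_s(M_s\circ N_s)$. It is generated by the vectors $\psi_w(m\otimes n)$ for a shortest double coset representative $w$. We order the layers by the length of $w$.

For $\nu=(\gamma,\beta)$ the top layer is $N\boxtimes M$. By adjunction, a map $N\circ M\to M\circ N$ thus yields an endomorphism of $N\boxtimes M$, its \emph{leading term}. A \emph{crossing} is a map whose leading term is the identity. It exists if and only if the top layer splits off.

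\begin{lem}\label{lem:crossing}
Suppose the restrictions of $M$, $N$ attached to a layer are sums of modules $\boxtimes M_s$, $\boxtimes N_s$, and that crossings $N_t\circ M_s\to M_s\circ N_t$ exist for all $t<s$. Then the layer lifts to a submodule of the corresponding step of the Mackey filtration.
\end{lem}
\begin{proof}
Composing crossings and counits gives a map
\[
M_1\circ N_1\circ\cdots\circ M_m\circ N_m\to M_1\circ\cdots\circ M_m\circ N_1\circ\cdots\circ N_m\to M\circ N.
\]
It sends a generating vector to $\psi_w(m\otimes n)$ plus terms with fewer factors $\psi$. These terms lie in earlier steps of the filtration. The adjoint map is the required lift.
\end{proof}

\subsection{Stratification}
Fix a convex preorder $\preceq$ on the positive roots. The real roots above $\delta$ are those which project into a certain positive system of the finite root system. We can therefore choose a linear form $\theta:\ZZ I\to\mathbb R$ with kernel $\ZZ\delta$, such that $\theta(\beta)>0$ for $\beta\succ\delta$ and $\theta(\beta)<0$ for $\beta\prec\delta$.

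\begin{defn}
Let $M$ have weight $\alpha$. We say that $\beta$ is a \emph{prefix} of $M$, and $\alpha-\beta$ a \emph{suffix}, if $\Res_{\beta,\alpha-\beta}M\neq0$. A prefix is \emph{proper} if $\beta\neq0,\alpha$. We call $M$ \emph{$\theta$-cuspidal}, or just \emph{cuspidal}, if its proper prefixes satisfy
\[
\theta(\beta)<\theta(\alpha)\ \text{ if }\theta(\alpha)>0,\qquad
\theta(\beta)\leq0\ \text{ if }\theta(\alpha)=0,\qquad
\theta(\beta)<0\ \text{ if }\theta(\alpha)<0.
\]
We call $M$ \emph{supercuspidal} if it has no proper prefixes.
\end{defn}

Write $\ov M$ for the largest cuspidal quotient of $M$. Cuspidal modules are the modules over the quotient algebra $\ov R(\alpha)$, and $C(n):=\ov R(n\delta)$ is the imaginary semicuspidal algebra. Along $(a\delta,b\delta)$, the functors $\Ind$, $\Res$, $\Coind$ all preserve cuspidality. By adjunction,
\begin{equation}\label{eq:bar}
\Ind_{a\delta,b\delta}\text{ and }\Res_{a\delta,b\delta}\text{ commute with }M\mapsto\ov M.
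\end{equation}

Murata~\cite{Mur1} proved that, over any field, projective $R(\alpha)$-modules are filtered by standard modules. These are products of projectives over semicuspidal algebras, taken along Kostant partitions. Each of them is either cuspidal, or induced along a prefix which cuspidal modules cannot have. We use his theorem in the following form.

\begin{thm}[\cite{Mur1}; see also \cite{McN,KM1}]\label{thm:Murata}
\begin{enumerate}
\item $\ov R=\ov R(\alpha)$ is perfect over $R=R(\alpha)$ on both sides, and $\ov R\Lot_R\ov R=\ov R$.
\item If $\theta(\alpha)>0$, then $\ov R(\alpha)$ is polyhereditary. Its standard modules are the PBW standard modules for Kostant partitions of $\alpha$ into roots above $\delta$. The same holds for $\theta(\alpha)<0$ and roots below $\delta$.
\item $R$ has a chain of ideals with subquotients $R1_\kappa\otimes_{R_\kappa}C_\kappa\otimes_{R_\kappa}1_\kappa R$. Here $\kappa$ runs over the Kostant partitions of $\alpha$, $R_\kappa$ is the parabolic subalgebra, and $C_\kappa$ is the corresponding tensor product of semicuspidal algebras.
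\end{enumerate}
\end{thm}

\section{Towers}\label{sec:towers}
In this section we lift covers from $C(n)$ to $R(\alpha)$.

\subsection{Induction and restriction}
\begin{defn}\label{def:tower}
A \emph{tower} is a family of categories $\cP(\alpha)=\add Y_\alpha$ of Gorenstein projective $R(\alpha)$-modules, such that $R(\alpha)\in\cP(\alpha)$,
\[
\cP(\beta)\circ\cP(\gamma)\subset\cP(\beta+\gamma),\qquad \Res_{\beta,\gamma}\cP(\beta+\gamma)\subset\add(Y_\beta\boxtimes Y_\gamma),
\]
and any two objects admit a crossing.

An \emph{imaginary tower} is a family of categories $\cQ(n)=\add X_n$ of $C(n)$-modules, such that $C(n)\in\cQ(n)$ and $\Ext^{>0}_{C(n)}(X_n,C(n))=0$. It must be closed in the same sense under products and the functors $\Res_{a\delta,b\delta}$, and any two objects must admit a crossing.

A tower of either kind is \emph{polyhereditary} if the endomorphism algebras of its generators are.
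\end{defn}

Let $\cP$ be a tower, and put $A(\alpha)=\End(Y_\alpha)^\op$. We view $A(\alpha)$-modules as contravariant functors on $\cP(\alpha)$. Evaluation at $R(\alpha)$ is an exact functor $e$. Its right adjoint $hN=\Hom_R(-,N)$ is fully faithful, and identifies $\cP(\alpha)$ with the projective $A(\alpha)$-modules. Set
\[
(\Res M)(Y\boxtimes Y')=M(Y\circ Y'),\qquad(\Coind M)(Y)=M(\Res Y).
\]
Define $\Ind$ from $\Coind$ by reversing the factors and shifting, as for $R$. All three functors are exact, and commute with $e$ and $h$. In particular, they preserve projectives. Precomposition turns the adjunctions on $\cP$ into adjunctions $\Ind\dashv\Res\dashv\Coind$.

Mackey filtrations split on $\cP$ by Lemma~\ref{lem:crossing}. They therefore give natural filtrations on projective $A$-modules. Their layers are exact functors, so they extend to all $A$-modules. We define prefixes, cuspidality and the quotients $\ov M$, $\ov A(\alpha)$ as before. Then \eqref{eq:bar} holds for $A$-modules, and both $e$ and $h$ preserve cuspidality.

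\subsection{Cuspidal quotients}
Let $\cP^0(\alpha)$ be the additive closure of the products $Y\circ Y'$ of objects of nonzero weights adding up to $\alpha$. It contains $R(\alpha)$ when $\alpha$ has height at least $2$.

In this subsection and the next, we fix $\alpha$ and a tower defined in weights $\beta\leq\alpha$. We assume:
\begin{enumerate}
\item[(a)] $A(\beta)$ is polyhereditary for $\beta<\alpha$;
\item[(b)] the natural map $\ov{hY}\to h\ov Y$ is an isomorphism for $Y\in\cP(k\delta)$, $k\delta<\alpha$;
\item[(c)] $\cP(\beta)=\cP^0(\beta)$ for $\beta\leq\alpha$, unless $\beta$ is a simple root or a multiple of $\delta$.
\end{enumerate}
We write $A=A(\alpha)$. By (c), a supercuspidal simple module is either the simple module $L(i)$ over $A(\alpha_i)=R(\alpha_i)$, or has weight in $\NN\delta$ and is killed by $e$.

\begin{lem}\label{lem:commute}
Let $L$ be a simple $A$-module with $eL=0$. Then $L$ is either supercuspidal, or has both a proper prefix and a proper suffix in $\NN\delta$.
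\end{lem}
\begin{proof}
Let $K$ be a supercuspidal simple module of weight $k\delta\leq\alpha-\alpha_i$, and put $P=R(\alpha_i)$. We claim that $P\circ K\simeq K\circ P$. Restricting either product to $(\alpha_i,k\delta)$ or $(k\delta,\alpha_i)$ leaves a single Mackey layer. It is unshifted, because $(\alpha_i,\delta)=0$. Hence all four $\Hom$ spaces between the two products are free over $\kk[x]$ on one generator of degree $0$, with $x$ acting through the source or through the target. The maps~\eqref{eq:Rmatrix} extend to $A$-modules by naturality. On $P\circ K$ their composite is a nonzero multiple of a power of $x$, since central elements of positive degree kill $K$. So the two generators between $P\circ K$ and $K\circ P$ compose to a nonzero scalar. This proves the claim.

Suppose that $L$ is not supercuspidal, and choose a composition $\nu$ of maximal length with $\Res_\nu L\neq0$. All constituents of $\Res_\nu L$ are box products of supercuspidals. Since $eL=0$, some part of $\nu$ lies in $\NN\delta$.

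Suppose $\nu$ has consecutive parts $\alpha_i,k\delta$, and restrict $L$ to the composition in which they are merged. Some constituent has a simple tensor factor $M$ of weight $\alpha_i+k\delta$ with prefix $\alpha_i$. By maximality, $\Res_{\alpha_i,k\delta}M$ contains a module $L(i)\boxtimes K$ with $K$ supercuspidal. Thus $M$ is a quotient of $P\circ K\simeq K\circ P$, and has prefix $k\delta$. We may therefore exchange these two parts of $\nu$. The reverse exchange works in the same way, so a multiple of $\delta$ can be moved to either end.
\end{proof}

\begin{prop}\label{prop:cusp}
\begin{enumerate}
\item If $\alpha\notin\NN\delta$, then $e$ is an equivalence from $\ov A(\alpha)$-modules to $\ov R(\alpha)$-modules.
\item Let $\alpha=n\delta$, and let $Y$ be an $R(\alpha)$-module whose proper restrictions belong to the tower. Then the kernel and cokernel of $\ov{hY}\to h\ov Y$ are supercuspidal.
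\end{enumerate}
\end{prop}
\begin{proof}
Since $e$ and its right adjoint preserve cuspidality, we have $e\ov M=\ov{eM}$. In particular $e\ov Ae=\ov R$.

In case (1), a cuspidal module either has no nonzero prefix in $\NN\delta$, or has no nonzero suffix in $\NN\delta$. By Lemma~\ref{lem:commute}, $e$ kills no simple $\ov A$-module, and so it induces a Morita equivalence.

In case (2), the map becomes an isomorphism after applying $e$. By~\eqref{eq:bar} and (b), the same is true after applying $\Res_{a\delta,b\delta}$ with $a,b>0$. Now apply Lemma~\ref{lem:commute}.
\end{proof}

\subsection{Standard filtrations}
A \emph{type} is a triple $t=(\beta_+,n\delta,\beta_-)$ with sum $\alpha$, where each $\beta_\pm$ is zero or satisfies $\pm\theta(\beta_\pm)>0$. Order the types totally, so that the pairs $(\theta(\beta_+),n)$ weakly increase in the lexicographic order. The smallest type is the \emph{trivial} one, which has a single nonzero entry. Put $\ov A_t=\ov A(\beta_+)\otimes\ov A(n\delta)\otimes\ov A(\beta_-)$.

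\begin{lem}\label{lem:types}
\begin{enumerate}
\item Let $N$ be an $\ov A_t$-module. Then $\Res_t\Ind_tN=N$, and $\Res_{t'}$ kills both $\Ind_tN$ and $\Coind_tN$ for $t'>t$.
\item If $\Res_{t'}M=0$ for all $t'>t$, then $\Res_tM$ is an $\ov A_t$-module.
\end{enumerate}
\end{lem}
\begin{proof}
A prefix of $\Ind_tN$ or $\Coind_tN$ is a sum of prefixes of the three factors. On such a sum, $\theta$ is at most $\theta(\beta_+)$. Equality holds only for the prefixes $\beta_+$, $a\delta$, $0$ with $0\leq a\leq n$. This gives (1).

For (2) we may assume $M$ simple. Let $\gamma$ be the longest of its prefixes which maximize $\theta$, and choose a simple submodule $M'\boxtimes M_-\subset\Res_{\gamma,\alpha-\gamma}M$. Let $\beta$ be the shortest prefix of $M'$ with $\theta(\beta)=\theta(\gamma)$, and choose a simple submodule $M_+\boxtimes M_0\subset\Res_{\beta,\gamma-\beta}M'$. By these choices $M_+,M_0,M_-$ are cuspidal, and their weights form a type $u$. The module $M$ is a quotient of $M_+\circ M_0\circ M_-$. We have $u\leq t$, because $\Res_uM\neq0$. The claim now follows from (1).
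\end{proof}

\begin{prop}\label{prop:filtration}
Let $Y$ be a Gorenstein projective $R(\alpha)$-module with $\Ext^{>0}_A(hY,A)=0$. Then the kernel of $hY\to\ov{hY}$ has a filtration whose subquotients, read from the bottom, are $\Ind_tQ_t$. Here $t$ runs over the nontrivial types in decreasing order, and $Q_t$ is a projective $\ov A_t$-module. Consequently $\ov A\Lot_AhY=\ov{hY}$, the module $\ov A$ is perfect, and $\ov A\Lot_A\ov A=\ov A$.
\end{prop}
\begin{proof}
We argue by induction on $\alpha$. For nontrivial $t$, the last assertion in smaller weights identifies $D^b(\ov A_t)$ with the complexes over $A(\beta_+)\otimes A(n\delta)\otimes A(\beta_-)$ whose cohomology is cuspidal in each factor.

Start with $M=hY$. For each nontrivial $t$ in decreasing order, replace $M$ by the cone of the counit $\Ind_t\Res_tM\to M$. By Lemma~\ref{lem:types}, on reaching $t$ we have $\Res_{t'}M=0$ for $t'>t$, and $Q_t:=\Res_tM$ lies in $D^b(\ov A_t)$. For any $\ov A_t$-module $N$, the same lemma gives
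\[
\RHom(Q_t,N)=\RHom(M,\Coind_tN)=\RHom(hY,\Coind_tN).
\]
By (a), $\Coind_tN$ is perfect. So this complex is concentrated in degree $0$, and $Q_t$ is a projective module.

At the end we obtain a triangle $U\to hY\to M$. Here $U$ is a module filtered by the $\Ind_tQ_t$, and $M$ has cuspidal cohomology in degrees $-1,0$. The functor $\ov R\Lot_R-$ kills all modules induced along nontrivial types. By Theorem~\ref{thm:Murata}(1),
\[
eM=\ov R\Lot_ReM=\ov R\Lot_RY=\ov Y,
\]
where the last equality holds because $Y$ is Gorenstein projective. Thus $H^{-1}(M)$ is a submodule of $U$ killed by $e$.

On the other hand, $Q_t$ embeds in $heQ_t$, by (b) and Proposition~\ref{prop:cusp}(1). Hence $\Ind_tQ_t$ embeds in $h\Ind_teQ_t$, and has no nonzero submodule killed by $e$. It follows that $H^{-1}(M)=0$. Since $U$ has no nonzero cuspidal quotient, $M=\ov{hY}$. The remaining assertions hold because $U$ is perfect and $\ov A\Lot_AU=0$.
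\end{proof}

In particular, $\Ext$ groups between cuspidal modules are the same over $A$ and over $\ov A$.

\subsection{The lifting theorem}
\begin{thm}\label{thm:lift}
Let $\cQ$ be a polyhereditary imaginary tower. There exists a polyhereditary tower $\cP$ with $\add\ov{Y_{n\delta}}=\cQ(n)$. The algebra $\ov A(\alpha)$ is Morita equivalent to $\End(X_n)^\op$ if $\alpha=n\delta$, and to $\ov R(\alpha)$ otherwise. The standard $A(\alpha)$-modules are obtained by applying $\Ind_t$ to the standard $\ov A_t$-modules, for all types $t$.
\end{thm}
\begin{proof}
We construct $\cP(\alpha)$ by induction on the height of $\alpha$, preserving (a), (b) and (c). Put $\cP(\alpha_i)=\add R(\alpha_i)$, and let $\alpha$ have height at least $2$.

\smallskip\noindent\emph{Step 1: crossings.}
Let $Y\in\cP(\beta)$ and $Y'\in\cP(\gamma)$, where $\beta+\gamma=\alpha$ and $\beta,\gamma\neq0$. We must split the sequence
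\[
\xi:\quad0\to N'\to N\to Q\to0,\qquad N=\Res_{\gamma,\beta}(Y\circ Y'),\quad Q=Y'\boxtimes Y.
\]
Crossings of smaller total weight exist. By Lemma~\ref{lem:crossing}, $N'$ is the direct sum of its Mackey layers, and so it belongs to the tower. For the same reason, the restriction of $Y\circ Y'$ to three nonzero parts is the sum of its layers. For a refinement of $(\gamma,\beta)$, this sum is also the restriction of $N'\oplus Q$. By Lemma~\ref{lem:Miyata}, $\xi$ splits after every further proper restriction.

By the adjunction $\Res\dashv\Coind$, the component of $\xi$ in any summand of $N'$ induced from a proper refinement is zero. The only layer of $N'$ which need not be induced is $Y\boxtimes Y'$, and it occurs only if $\beta=\gamma$. If $\beta$ is a simple root, then $Q$ is projective. By (c), we are left with the case $\beta=\gamma\in\NN\delta$.

In this case, take cuspidal quotients in both factors. The sequence $\xi$ remains exact, as $Q$ is Gorenstein projective. By~\eqref{eq:bar} it becomes the analogous sequence for $\ov Y,\ov{Y'}\in\cQ$, which splits. Hence the image of $\xi$ in $\Ext^1(Q,\ov{N'})$ is zero.

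Let $K$ and $F$ be the image and the cokernel of $hN\to hQ$. Then $F$ is supercuspidal in both factors, and $\xi=e\xi'$ for a class $\xi'\in\Ext^1(K,hN')$. By (b) and Proposition~\ref{prop:filtration}, the map $hN'\to h\ov{N'}$ is onto, and its kernel $U$ is filtered by properly induced modules. Therefore $\Ext^1(K,U)=\Ext^2(F,U)=0$. We obtain injections
\[
\Ext^1(K,hN')\hookrightarrow\Ext^1(K,h\ov{N'})\hookrightarrow\Ext^1(Q,\ov{N'}).
\]
The second map is injective because, by the adjunction $e\dashv h$, a retraction onto $\ov{N'}$ gives a retraction onto $h\ov{N'}$. Thus $\xi'=0$ and $\xi=0$.

By Lemma~\ref{lem:crossing}, adding $\cP^0(\alpha)$ in weight $\alpha$ now gives a tower which satisfies (a), (b), (c). Denote its algebra in weight $\alpha$ by $A^0$, and the functor $h$ by $h^0$. If $\alpha\notin\NN\delta$, put $\cP(\alpha)=\cP^0(\alpha)$ and go to Step 4.

\smallskip\noindent\emph{Step 2: the algebra $A^0$ for $\alpha=n\delta$.}
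Every projective $A^0$-module is a summand of a sum of modules coinduced from algebras of finite global dimension. It therefore has finite injective dimension. The same argument applies to the opposite category, so $A^0$ is Gorenstein.

There are no nonzero supercuspidal $A^0$-modules. Hence the map in Proposition~\ref{prop:cusp}(2) is an isomorphism for $h^0$. Let $\cQ^0\subset\cQ(n)$ be the additive closure of $C(n)$ and of the proper products. By Lemma~\ref{lem:commute}, every simple $A^0$-module is a quotient of $h^0R(\alpha)$, or of some $h^0(Y\circ Y')$ with both weights in $\NN\delta$. By~\eqref{eq:bar}, the projective $\ov{A^0}$-modules are thus exactly the modules $h^0X'$ with $X'\in\cQ^0$.

Put $X=X_n$. We claim that
\begin{equation}\label{eq:vanish}
\Ext^{>0}(h^0X,h^0X')=0\qquad\text{for all }X'\in\cQ^0.
\end{equation}
If $X'$ is a proper product, adjunction reduces this to smaller weights, where $h\Res X$ is projective over the cuspidal quotient. Let $X'=C(n)$. A projective resolution of $h^0X$ over $\ov{A^0}$ comes from a resolution of $X$ by objects of $\cQ^0$. The functor $\Ext_{C(n)}^{>0}(-,C(n))$ kills all of its terms, as well as $X$. So $\Hom(-,C(n))$ keeps this resolution exact, and~\eqref{eq:vanish} follows.

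\smallskip\noindent\emph{Step 3: the new object.}
Choose an approximation $0\to V\to G\to h^0X\to0$ over $A^0$, as in~\eqref{eq:approx}. Since $G$ has a coresolution by projectives, we have $G=h^0Y$ for $Y=eG$. Moreover $Y$ has a coresolution by objects of $\cP^0(\alpha)$, so it is Gorenstein projective over $R(\alpha)$. For any proper restriction, $\Ext^{>0}(\Res G,-)=\Ext^{>0}(G,\Coind-)$ vanishes, as coinduced modules are perfect. Thus $\Res G$ is projective, and $\Res Y$ belongs to the tower. We define
\[
\cP(\alpha)=\add\big(\cP^0(\alpha),Y\big).
\]

Apply $\ov{A^0}\Lot_{A^0}-$ to the approximation. By Propositions~\ref{prop:cusp} and~\ref{prop:filtration}, we get an exact sequence
\[
0\to V'\to h^0\ov Y\to h^0X\to0
\]
with $V'$ perfect over $\ov{A^0}$. It splits by~\eqref{eq:vanish}. We also have $\Ext^{>0}(h^0\ov Y,\ov{A^0})=\Ext^{>0}_{A^0}(G,\ov{A^0})=0$, since $\ov{A^0}$ is perfect. The perfect summand $V'$ is therefore projective. Hence $\ov Y\simeq X\oplus X'$ with $X'\in\cQ^0$, and the cuspidal quotients of objects of $\cP(\alpha)$ generate $\cQ(n)$.

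Next we check (b) for $Y'\in\cP(\alpha)$. By Proposition~\ref{prop:filtration}, the kernel of $h^0Y'\to h^0\ov{Y'}$ has a finite resolution $h^0T_\bullet$. Here each $T_j$ is a summand of a sum of objects induced along nontrivial types. For $Y''\in\cP(\alpha)$ the module $h^0Y''$ is Gorenstein projective, so $\Hom(h^0Y'',-)$ is exact on $h^0T_\bullet\to h^0Y'\to h^0\ov{Y'}\to0$. This means that $hT_0\to hY'\to h\ov{Y'}\to0$ is exact. Since $hT_0$ has no nonzero cuspidal quotient, $\ov{hY'}=h\ov{Y'}$. It follows that $\ov A(n\delta)=\End(\ov{Y_{n\delta}})^\op$, which is Morita equivalent to $\End(X_n)^\op$.

\smallskip\noindent\emph{Step 4: polyheredity.}
Every $\ov A_t$ is polyhereditary, by Step 3, Proposition~\ref{prop:cusp}(1) and Theorem~\ref{thm:Murata}(2). Choose the generator $Y_\alpha$ so that it contains $Y_{\beta_+}\circ Y_{n\delta}\circ Y_{\beta_-}$ as a summand for each nontrivial type $t$. Let $\epsilon_t$ be the corresponding idempotent, so that $\Res_tM=\epsilon_tM$.

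Let $A'$ be the quotient of $A$ by all $\epsilon_{t'}$ with $t'>t$. By Lemma~\ref{lem:types} we have $A'\epsilon_t=\Ind_t\ov A_t$ and $\epsilon_tA'\epsilon_t=\ov A_t$. The right $\ov A_t$-module $A'\epsilon_t$ is flat, since $\Ind_t$ is exact. Proposition~\ref{prop:filtration} for $Y=Y_\alpha$ says that $\epsilon_tA'$ is projective over $\ov A_t$, and that $A'\epsilon_t\otimes_{\ov A_t}\epsilon_tA'\to A'$ is injective. Lemma~\ref{lem:refine} thus applies for each nontrivial $t$. The last quotient is $\ov A(\alpha)$, so $A(\alpha)$ is polyhereditary with the stated standard modules.
\end{proof}

\section{Schur categories of zigzag modules}\label{sec:schur}
From now on we work in type ADE. Let $I'=\{1,\ldots,\ell\}=I\setminus\{0\}$ be the finite Dynkin diagram, and write $i\sim j$ for adjacent vertices. The categories of this section are defined over $\ZZ$, and then base changed to $\kk$.

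\subsection{A cover of the zigzag algebra}
The zigzag algebra has a basis of idempotents $e_i$, arrows $a_{ij}$ of degree $1$ for $i\sim j$, and elements $c_i$ of degree $2$. We have $a_{ij}a_{ji}=c_i$, and all other products of elements of positive degree vanish. Let $\sP_i$ be its indecomposable projectives, $\sN_i=\sP_i/\mathrm{soc}\,\sP_i$, and let $\sS_i$ be the simple modules \emph{placed in degree $1$}.

Let $\sZ$ be the full subcategory of modules with objects $\sP_i$. We define a larger full subcategory $\sF$, with a total order on objects and with distinguished \emph{down} and \emph{up} maps. Identities count as both.
\begin{itemize}
\item In type $A$ the objects are $\sS_1<\sP_1<\cdots<\sP_\ell$. The down and up maps are the maps of degree $1$ between consecutive objects.
\item In types $D$, $E$ the objects are all $\sS_i$, followed by all $\sN_i$, followed by all $\sP_i$. The down maps are $\sP_i\to\sN_i$ of degree $0$, and $\sP_i\to\sS_i$, $\sN_i\to\sS_i$ of degree $1$. The up maps are $\sS_i\to\sN_j$ of degree $0$, and $\sS_i\to\sP_i$, $\sN_i\to\sP_j$ of degree $1$, where $i\sim j$.
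\end{itemize}
The following properties are read off from the composition series.
\begin{enumerate}
\item[(F1)] The composites $x\to v\to y$ of a down map and an up map form a basis of $\Hom(x,y)$. We say that such an element \emph{passes through} $v$. At most one of them has degree $0$.
\item[(F2)] Taking the coefficient of $c_i$ in a composite gives a perfect pairing of $\Hom(x,\sP_i)_d$ with $\Hom(\sP_i,x)_{2-d}$.
\item[(F3)] If $y\notin\sZ$, then all maps to $y$ have degree $0$ or $1$, and $y$ has an embedding of degree $1$ into a direct sum of objects of $\sZ$.
\end{enumerate}
By (F1) and induction on $v$, the basis elements passing through objects $\leq v$ span an ideal.

Let $\sZ[z]$, $\sF[z]$ be obtained by adjoining a central variable $z$ of degree $2$. The \emph{path degree} of a morphism is its degree with $z$ ignored. Since $I'$ is bipartite, we can fix parities $|x|\in\ZZ/2$ such that every map $x\to y$ has path degree $|x|+|y|$ modulo $2$. Either of the two choices will do.

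\subsection{Modified divided powers}
Let $H=H_0\oplus H_1\oplus H_2$ be a free abelian group, viewed as a superspace with odd part $H_1$. Define $\tG^n(H)\subset(H^{\otimes n})^{\mathfrak S_n}$ as the span of shuffle products of tensor powers of elements of $H_0$, and of single elements of $H_1$, $H_2$. Thus
\[
\tG^n(H)\simeq\bigoplus_{a+b+c=n}\Gamma^a(H_0)\otimes{\textstyle\bigwedge^b}(H_1)\otimes\Sym^c(H_2),
\]
and a basis of $H$ gives a basis of monomials.

Let $\sC$ be one of $\sZ,\sF,\sZ[z],\sF[z]$. Consider the Karoubian $\QQ$-linear symmetric monoidal category freely generated by $\sC$. For a direct sum $V$ of objects of $\sC$, let $\mathfrak S_n$ act on $V^{\otimes n}$ with the extra sign $(-1)^{|x||y|}$ for each exchange of $x$ and $y$. Let $V^{(n)}$ be the image of the symmetrizer. Then $\Hom(V^{(n)},V'^{(n)})$ is the space of invariants in the $n$-th tensor power of the superspace $\Hom(V,V')_\QQ$.

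The lattices $\tG^n\Hom(V,V')$, formed using path degree, are closed under composition~\cite[\S3]{KM3}. They are also closed under shuffle products. We obtain a monoidal category $\sT(\sC)=\bigoplus_n\sT_n(\sC)$, whose objects are sums of \emph{words} $w=x_1^{(a_1)}\cdots x_m^{(a_m)}$.

The inclusion $x^{(a+b)}\to x^{(a)}x^{(b)}$ is called a \emph{split}, and the sum over shuffles $x^{(a)}x^{(b)}\to x^{(a+b)}$ a \emph{merge}. For $w'=y_1^{(b_1)}\cdots y_k^{(b_k)}$, the monomial basis gives
\begin{equation}\label{eq:diagrams}
\Hom(w,w')=\bigoplus_{(a_{st})}\bigotimes_{s,t}\Hom\big(x_s^{(a_{st})},y_t^{(a_{st})}\big).
\end{equation}
The sum runs over matrices with row sums $a_s$ and column sums $b_t$. Each summand consists of diagrams made of splits, then \emph{coupons} from the displayed spaces, then a permutation, then merges.

Modules over $\sT(\sC)$ are contravariant functors. The word $w$ represents the module
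\[
Q_w:V\mapsto\bigotimes\nolimits_s\tG^{a_s}\Hom(V,x_s).
\]
The pointwise tensor product $\circ$ satisfies $Q_w\circ Q_{w'}=Q_{ww'}$. As for ordinary polynomial functors, it has the two-sided adjoint $(\Res M)(V,V')=M(V\oplus V')$. We have
\begin{equation}\label{eq:ResQ}
\Res Q_w=\bigoplus Q_{w'}\boxtimes Q_{w''},
\end{equation}
summed over all ways of dividing each exponent of $w$ into two parts. Restriction of modules from $\sT(\sF)$ to $\sT(\sZ)$ commutes with $\circ$ and $\Res$. For a word $w$ in $\sF$, we denote the restriction of $Q_w$ by $M_w$.

\begin{lem}\label{lem:double}
Over any field, $\sT_n(\sZ)$ is self-injective and $\Hom(M_w,M_{w'})=\Hom_{\sT(\sF)}(w,w')$.
\end{lem}
\begin{proof}
Call a $\sT(\sF)$-module $Q$ \emph{closed} if restriction to $\sT(\sZ)$ is bijective on all spaces $\Hom(M,Q)$. Kernels of maps between closed modules are closed. Products of closed modules are closed, by the adjunction $\Res\dashv\circ$. So it suffices to treat $Q=Q_{y^{(n)}}$. For $n=1$ this module is closed, since $\sF$ is a full subcategory of zigzag modules.

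Let $y=\sP_i$. Pair $\tG^n\Hom(V,y)$ with $\tG^n\Hom(y,V)$ by taking the coefficient of $n!\,c_i^{\otimes n}$ in the composite. By (F2), monomials in dual bases are dual up to sign. Indeed, their multiplicities $a$ contribute $n!/\prod a!$ arrangements, and the symmetric powers on the two sides contribute $\prod a!$. Hence $\Hom(M,Q)=M(y^{(n)})^*$, both over $\sT(\sF)$ and over $\sT(\sZ)$. So $Q$ is closed, and its restriction is injective. Products of injectives are injective by adjunction, which proves the first claim.

Let $y\notin\sZ$, and let $y\to J$ be the embedding from (F3). Put $H=\Hom(V,y)$. Applying the embedding twice and merging gives a map
\[
H\otimes H\to\tG^2\Hom(V,J).
\]
The embedding raises degrees by one, so this map is the projection onto $\bigwedge^2H_0\oplus(H_0\otimes H_1)\oplus\Sym^2H_1$. Its kernel is $\tG^2H$, also in characteristic $2$. Furthermore $\tG^nH=\bigcap_aH^{\otimes a}\otimes\tG^2H\otimes H^{\otimes n-a-2}$. Thus $Q_{y^{(n)}}$ is the kernel of a map between closed modules.
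\end{proof}

\subsection{Current Schur algebras}
Let $E=\kk^m$ with $m\geq\max(k,2)$. Consider the Schur algebra $S_k=\Gamma^k(\End E)$ and its current version $\cS_k=\Gamma^k(\End E[z])$. Their weight idempotents satisfy $1_\lambda\cS_k1_\lambda\supset\Lambda_\lambda:=\bigotimes_a\Lambda_{\lambda_a}$.

\begin{lem}\label{lem:current}
The idempotents $1_\lambda$, for partitions $\lambda$ of $k$ in decreasing lexicographic order, make $\cS_k$ polyhereditary. The algebra $B_\lambda$ is a quotient of $\Lambda_\lambda$, isomorphic to $\bigotimes_a\Lambda_{\lambda_a-\lambda_{a+1}}$. The left and right proper standard modules have Weyl filtrations over $S_k$.
\end{lem}
\begin{proof}
We use known facts about the graded local Weyl module $W(\lambda)$ over the hyperalgebra of $\mathfrak{sl}_m[z]$. Its dimension does not depend on the field~\cite[\S1.5]{BMM}. In characteristic zero it is a level one Demazure module, and its character is the Macdonald polynomial $P_\lambda(x;q,0)$~\cite{CL,San}. Over $\kk$, it is therefore the reduction of the Demazure lattice. This lattice is spanned by canonical basis vectors~\cite{Kas}. So it comes from a based module over quantum $\mathfrak{sl}_m$, and has a Weyl filtration by~\cite[\S27.1]{Lus}.

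Let $\mathcal U^\pm\subset\cS_k$ be generated by the divided powers of positive, respectively negative, root vectors. Induction on the number of factors other than $E_{aa}$ in a monomial gives $\cS_k=\sum_\mu\mathcal U^-\Lambda_\mu\mathcal U^+$. Let $\cS'$ be the quotient of $\cS_k$ by the idempotents preceding $1_\lambda$. Then $\cS'1_\lambda=\mathcal U^-\Lambda_\lambda$, and $B_\lambda=1_\lambda\cS'1_\lambda$ is a quotient of $\Lambda_\lambda$.

Let $f_a(t)=\prod(1-zt)$, where $z$ runs over the variables of $\Lambda_{\lambda_a}$, and put $f_{m+1}=1$. For $d>\lambda_a-\lambda_{a+1}$, the divided power $E_{a+1,a}^{(d)}$ kills $1_\lambda$ in $\cS'$. By Garland's identity~\cite{Gar}, the coefficient of $t^d$ in $f_a/f_{a+1}$ equals $\pm(zE_{a,a+1})^{(d)}E_{a+1,a}^{(d)}1_\lambda$, and so it vanishes. Hence $B_\lambda$ is a quotient of $\bigotimes_a\Lambda_{\lambda_a-\lambda_{a+1}}$. Moreover $\cS'1_\lambda\otimes_{B_\lambda}\kk$ satisfies the defining relations of $W(\lambda)$. The same holds for right modules, by transposition.

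Let $q$ record the degree in $z$. The character of $\cS_k$ as a bimodule is now bounded above by
\[
\sum_{\lambda\vdash k}\frac{P_\lambda(x;q,0)P_\lambda(y;q,0)}{\prod_a(q;q)_{\lambda_a-\lambda_{a+1}}}.
\]
By the Cauchy identity~\cite[VI.4.13]{Mac}, this is the degree $k$ part of $\prod_{a,b}(x_ay_b;q)^{-1}_\infty$, which is the character of $\cS_k$. So all our spanning sets are bases, and the lemma follows.
\end{proof}

\subsection{Polyheredity of the model}
Tensor products of divided and exterior powers of $E$ have Weyl filtrations, already over $\ZZ$. A right and a left module with Weyl filtrations have no higher $\Tor$ over $S_k$, and over $\ZZ$ their tensor product is free; see~\cite{Don}. Let $U$, $D$ be concentrated in path degrees $0$ and $1$. We claim that composition is an isomorphism
\begin{equation}\label{eq:Cauchy}
\tG^k(U\otimes E^*)\otimes_{S_k}\tG^k(E\otimes D)\xrightarrow{\ \sim\ }\tG^k(U\otimes D).
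\end{equation}
Over $\ZZ$ both sides are free, and over $\QQ$ the claim is Schur--Weyl duality. It remains to check surjectivity. A monomial is a shuffle product of tensors $(u_s\otimes d_s)^{\otimes a_s}$, where $a_s=1$ unless $u_s$ and $d_s$ have degree $0$. Choose distinct basis vectors $b_s\in E$. Up to sign, our monomial is the composite of the shuffle products of the $(u_s\otimes b_s^*)^{\otimes a_s}$ and of the $(b_s\otimes d_s)^{\otimes a_s}$.

\begin{prop}\label{prop:model}
The category $\sT_n(\sF[z])$ is polyhereditary over any field. A heredity sequence consists of the identity maps of the words $\prod_v\prod_av^{(\lambda^v_a)}$, where $(\lambda^v)_{v\in\sF}$ runs over the multipartitions of $n$. The corresponding polynomial algebra is $\bigotimes_vB_{\lambda^v}$, and it is generated by symmetric polynomials in $z$ on the strands.
\end{prop}
\begin{proof}
Take $m\geq\max(n,2)$ and $V=\bigoplus_xx\otimes E$. Every word is a summand of $V^{(n)}$, so we consider $T=\End(V^{(n)})$. Use the basis (F1). A monomial has \emph{content} $\mathbf k=(k_v)$ if $k_v$ of its factors pass through $v$. Order contents lexicographically, starting from the smallest object. The monomials of content $>\mathbf k$ span an ideal; let $T'$ be the quotient.

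Let $U_v$ and $D_v$ be the spans of the up maps $v\to V$ and of the down maps $V\to v$. The monomials of content $\mathbf k$ span the ideal $\bigotimes_v\tG^{k_v}(U_v\otimes D_v[z])$ of $T'$. Let $\epsilon$ be the projection onto $\prod_v(v\otimes E)^{(k_v)}$. Then
\[
T'\epsilon=\bigotimes_v\tG^{k_v}(U_v\otimes E^*[z]),\qquad
\epsilon T'=\bigotimes_v\tG^{k_v}(E\otimes D_v[z]),\qquad
\epsilon T'\epsilon=\bigotimes_v\cS_{k_v}.
\]
Write $\cS=\bigotimes\cS_{k_v}$, $S=\bigotimes S_{k_v}$ and $N=\bigotimes\tG^{k_v}(U_v\otimes E^*)$. By~\eqref{eq:Cauchy} we have $T'\epsilon=N\otimes_S\cS$. A second application of~\eqref{eq:Cauchy} shows that $T'\epsilon\otimes_\cS\epsilon T'$ maps isomorphically onto the ideal of content $\mathbf k$.

The algebra $\cS$ is projective over $S$ on both sides, since it is a sum of products of divided powers. Hence $\Tor^\cS(T'\epsilon,-)=\Tor^S(N,-)$. By Lemma~\ref{lem:current}, this vanishes in positive degrees on proper standard modules. The same argument applies to $\epsilon T'$. We conclude by Lemma~\ref{lem:refine}.
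\end{proof}

\section{Semicuspidal algebras}\label{sec:semicusp}
In this section we show that $C(n)$ is a filtered deformation of $\sT_n(\sZ[z])$, up to Morita equivalence. We use the geometric parameters, as in~\cite{KM2}. We assume that the preorder is \emph{balanced}, that is $\theta(\alpha_i)>0$ for $i\in I'$, and that $\kk$ is a prime field. Put $\OO=\ZZ_p$ if $\kk=\mathbb F_p$, and $\OO=\QQ$ otherwise. Let $\mathbb K$ be its field of fractions.

Theorem~\ref{thm:Murata}(3) determines the bimodule characters of all semicuspidal algebras recursively, in a way independent of the field. Hence the algebras $\ov R(\alpha)$ are free over $\OO$. Their projective modules lift from $\kk$, and we work over $\OO$ unless stated otherwise.

\subsection{Thin strands}
Over any field, the number of simple $C(n)$-modules is the number of $\ell$-multipartitions of $n$~\cite{Kle2}. Let $L_i$, $i\in I'$, be the simple $C(1)$-modules, and $\Delta_i$ the corresponding projectives. We recall the results of~\cite{KM2}, which hold over $\OO$.

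\begin{thm}[Kleshchev--Muth]\label{thm:KM}
The full subcategory with objects $\Delta_i$ is $\sZ[z]$. The monoidal category of their products is generated by $\sZ[z]$ and maps $\tau:\Delta_i\circ\Delta_j\to\Delta_j\circ\Delta_i$. These maps satisfy the relations of symmetric groups and are natural for morphisms of $\sZ$. The difference $\tau z_1-z_2\tau$ lies in $\sZ\otimes\sZ$, and equals $\pm(c\otimes1+1\otimes c)$ on $\Delta_i\circ\Delta_i$. Every morphism is uniquely a sum of permutations with coefficients in $\sZ[z]^{\otimes n}$.

The element $z$ is the dot on the strand of colour $0$. All words of $L_i$ end in $i$. The functor $\Hom(\Delta_i,-)$ takes the word space of one of these words, and the last dot acts on it as $z\pm c$.
\end{thm}

The leading term of $\tau$ is a unit. Indeed, a crossing exists because $\Delta_j\boxtimes\Delta_i$ is projective, and by the theorem it is a multiple of $\tau$ modulo maps with zero leading term.

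\subsection{Thick strands}
Let $\rho$ be $\alpha_i$, or $\alpha_i+\alpha_j$ with $i\sim j$ in $I'$. Roots $\preceq\delta$ have the form $k\delta-\rho'$, where $k\geq1$ and $\rho'$ is zero or a finite positive root. If $\rho'$ is supported on the vertices of $\rho$, then $\rho'\leq\rho$. For $\eta$ supported on these vertices, we deduce:
\begin{equation}\label{eq:roots}
\parbox{0.82\textwidth}{if $a\delta-\eta$ is a sum of roots $\preceq\delta$, then $\eta\leq a\rho$; in case of equality, all of these roots are equal to $\delta-\rho$.}
\end{equation}
This applies to the weight of any nonzero module whose prefixes all satisfy $\theta\leq0$.

By~\eqref{eq:roots}, $\ov R(n(\delta-\rho))$ is the semicuspidal algebra of the real root $\delta-\rho$. Its indecomposable projective $D_\rho^{(n)}$ is the divided power of the root module~\cite{McN,Mur1}. Along multiples of $\delta-\rho$ it restricts to $D_\rho^{(a)}\boxtimes D_\rho^{(b)}$ up to shift, and its endomorphism ring is $\Lambda_n$. This ring is realized by the symmetric polynomials in the dots of colour $0$. Indeed, they act faithfully on the $n$-th power of the affinized root module, and have the right graded dimension.

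Let $M$ be a $C(n)$-module. By~\eqref{eq:roots}, the first factor of $\Res_{n(\delta-\rho),n\rho}M$ has no nonzero prefix in $\NN\delta$, and so it is cuspidal. Therefore $\ov{D_\rho^{(n)}\circ Q}$ is a projective $C(n)$-module for every projective $R(n\rho)$-module $Q$. Again by~\eqref{eq:roots}, the module $\Res_{n(\delta-\rho),n\rho}(D_\rho^{(n)}\circ Q')$ has a single Mackey layer. We get surjections
\begin{equation}\label{eq:surj}
\Lambda_n\otimes\Hom(Q,Q')\twoheadrightarrow\Hom\big(\ov{D_\rho^{(n)}\circ Q},\ \ov{D_\rho^{(n)}\circ Q'}\big).
\end{equation}
Let $P(i^{(n)})$ be the indecomposable projective over the nilHecke algebra $R(n\alpha_i)$, and define
\[
\Delta_i^{(n)}=\ov{D_{\alpha_i}^{(n)}\circ P(i^{(n)})}.
\]

\begin{lem}\label{lem:thick}
After a suitable choice of shifts, the following hold.
\begin{enumerate}
\item $\Delta_i^{(1)}=\Delta_i$ and $\Res_{a\delta,b\delta}\Delta_i^{(a+b)}\simeq\Delta_i^{(a)}\boxtimes\Delta_i^{(b)}$.
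\item The image of $\End(\Delta_i^{(n)})$ in $\End(\Delta_i^{\boxtimes n})=(\OO[z,c]/c^2)^{\otimes n}$ is generated by the symmetric polynomials in the $z_a$ and those in the $z_a\pm c_a$. The sign is that of Theorem~\ref{thm:KM}.
\item There are parities $|i|$, opposite for adjacent vertices, such that over $\mathbb K$ the module $\Delta_i^{(n)}$ is the image of the symmetrizer of $(-1)^{|i|}\tau$ on $\Delta_i^{\circ n}$.
\item Products of the modules $\Delta_i^{(a)}$ form a projective generator of $C(n)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\Phi=\Hom(\Delta_i^{(n)},-)$, so that $\Phi(M)=\Hom(D_{\alpha_i}^{(n)}\boxtimes P(i^{(n)}),\Res M)$. By~\eqref{eq:roots}, a $C(a)$-module has no suffix $b\alpha_i$ with $b>a$. In particular $\Res_{\delta-\alpha_i,\alpha_i}L_i$ is simple~\cite{KL}, so $\dim\Phi(L_j)=\delta_{ij}$ and $\Delta_i^{(1)}=\Delta_i$.

For the same reason, a single Mackey layer contributes to $\Phi(M\circ N)$. Using $\Res\dashv\Coind$, we get a natural isomorphism $\Phi(M\circ N)\simeq\Phi(M)\otimes\Phi(N)$ up to shift. It respects the actions of both rings of symmetric polynomials. As restrictions of projective $C(n)$-modules are projective, this proves (1). Together with~\eqref{eq:surj}, it proves (2).

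Let us work over $\mathbb K$. By Theorem~\ref{thm:KM}, the summands of $(\bigoplus\Delta_i)^{\circ n}$ correspond to the simple modules over the wreath product $\mathbb K^{I'}\wr\mathfrak S_n$. By counting, they exhaust the indecomposable projectives. By (1), $\Delta_i^{(n)}$ corresponds to the trivial or the sign character of $\mathfrak S_n$, and the choice is determined by $n=2$. This defines $|i|$.

Let $i\sim j$, and put $\rho=\alpha_i+\alpha_j$, $Q=P(j^{(2)})\circ P(i^{(2)})$, $Q'=P(i^{(2)})\circ P(j^{(2)})$. The cuspidal simple module of weight $\delta-\alpha_i$ has no prefix $\alpha_j$. The crystal inequality $\varepsilon_j+\varepsilon_j^*\geq(\alpha_j,\delta-\alpha_i)=1$ from~\cite{LV} shows that it has suffix $\alpha_j$. Hence the head of $\Delta_i^{(2)}$ has a word ending in $jjii$, and a shift of $\Delta_i^{(2)}$ is a summand of $\ov{D_\rho^{(2)}\circ Q}$. The same holds for $\Delta_j^{(2)}$ and $Q'$.

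Maps between $Q$ and $Q'$ have degree at least $4$ in either direction. By~\eqref{eq:surj}, the degrees of any two nonzero maps $\Delta_i^{(2)}\rightleftarrows\Delta_j^{(2)}$ add up to at least $8$. If $|i|=|j|$, then $a_{ij}^{\otimes2}$ and $a_{ji}^{\otimes2}$ would give such maps, both of degree $2$. This proves (3).

By (3), the classes of the products in (4) span a group whose rank is the number of $\ell$-multipartitions of $n$. So every indecomposable projective over $\OO$ is a summand of one of them.
\end{proof}

\subsection{The associated graded}
Let $\sB$ be the $\OO$-linear monoidal category of products of the modules $\Delta_i^{(a)}$, and set $|\sP_i|=|i|$. Over $\mathbb K$, filter its morphisms by degree in $z$. By Theorem~\ref{thm:KM} and Lemma~\ref{lem:thick}(3), the associated graded is $\sT(\sZ[z])_{\mathbb K}$. Let $F_\bullet$ be the induced filtration over $\OO$.

\begin{prop}\label{prop:gr}
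We have $\gr\sB\simeq\sT(\sZ[z])$ as monoidal categories over $\OO$, and hence over $\kk$. In particular $F_0\sB=\sT(\sZ)$.
\end{prop}
\begin{proof}
\emph{Splits and merges.} The isomorphism $\Res\Delta_i^{(n)}\simeq\Delta_i^{\boxtimes n}$ and its inverse have adjoints $\sigma:\Delta_i^{(n)}\to\Delta_i^{\circ n}$ and $\mu:\Delta_i^{\circ n}\to\Delta_i^{(n)}$. We use $\sigma$ for the identification in Lemma~\ref{lem:thick}(3). Then $\sigma\mu$ is a multiple of the signed sum over $\mathfrak S_n$. Composing $\Res(\sigma\mu)$ with the unit and the counit gives the identity of $\Delta_i^{\boxtimes n}$. Hence $\sigma\mu$ is nonzero over $\kk$, and the multiple is a unit. By transitivity of adjunctions, the adjoints of the isomorphisms in Lemma~\ref{lem:thick}(1) are the splits and merges of $\sT(\sZ)$, up to units.

\smallskip\noindent\emph{Permutations.} Consider the permutation $\Delta_j^{(b)}\circ\Delta_i^{(a)}\to\Delta_i^{(a)}\circ\Delta_j^{(b)}$, defined over $\mathbb K$. Its leading term is a unit of $\OO$, by naturality. If $i=j$, it is an integral combination of composites of splits and merges, because these generate the integral Schur algebra. If $i\neq j$, it spans the degree $0$ part of the $\Hom$ space. It is then a unit multiple of a crossing, and a crossing exists over $\OO$ by projectivity. In both cases the permutation belongs to $\sB$.

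Lemma~\ref{lem:crossing} and the two adjunctions now show that~\eqref{eq:diagrams} holds in $\sB$, with coupons in $\Hom(\Delta_i^{(n)},\Delta_j^{(n)})$. This decomposition respects the filtration, since it does so over $\mathbb K$. It remains to compare the coupons.

\smallskip\noindent\emph{Coupons.} A coupon $f$ is determined by the unique $g\in\Hom(\Delta_i,\Delta_j)^{\otimes n}$ with $\sigma f=g\sigma$. If $i,j$ are distinct and not adjacent, then $f=0$. If $i\sim j$, the symbol of $g$ is an integral antisymmetric tensor. Every such tensor is the symbol of a coupon $\mu g'\sigma$, as required.

Let $i=j$. Denote by $H_n$ the ring from Lemma~\ref{lem:thick}(2), and by $c_a$ the copy of $c$ in the $a$-th factor. We have $H_n\subset H_{n-1}\otimes H_1$. Composing with a split and a merge gives an $H_n$-linear map $\tr:H_{n-1}\otimes H_1\to H_n$. Hence $J=\tr(H_{n-1}\otimes c\,\OO[z])$ is an ideal.

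By Theorem~\ref{thm:KM}, the signed simple transposition acts on the elements $g\sigma$ by
\[
g\mapsto s_ag\pm(c_a+c_{a+1})\frac{g-s_ag}{z_a-z_{a+1}}.
\]
Summing over cosets gives the usual shuffle formula. As $c_a^2=0$, it reads
\[
\tr(c_nz_n^d)=\sum_ac_az_a^d\prod_{b\neq a}\Big(1+\frac{\varsigma c_b}{z_a-z_b}\Big)
\]
for a fixed sign $\varsigma$. By the residue theorem, this is $\varsigma$ times the coefficient of $x^{-d-1}$ in
\[
G(x)=\prod_b\Big(1+\frac{\varsigma c_b}{x-z_b}\Big).
\]
Thus $G\equiv1$ modulo $J$. The polynomial with roots $z_b\pm c_b$ equals $\prod_b(x-z_b)$ times $G$ or $G^{-1}$. By Lemma~\ref{lem:thick}(2), we conclude that $H_n=\Lambda_n+J$.

By induction, $H_n$ is spanned by the diagrams which split off $b$ thin strands, apply
\[
f\otimes cz^{d_1}\otimes\cdots\otimes cz^{d_b},\qquad f\in\Lambda_{n-b},
\]
and merge. Such a diagram is symmetric in $d_1,\ldots,d_b$, because $c_ac_{a+1}(c_a+c_{a+1})=0$. Let $f$ run over the monomial symmetric polynomials, and take $d_1\leq\cdots\leq d_b$. The symbols of these diagrams are exactly the monomial basis of $\tG^n(\OO[z]\oplus c\,\OO[z])$.
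\end{proof}

\section{The covers}\label{sec:covers}
\subsection{The imaginary tower}
We keep the assumptions of Section~\ref{sec:semicusp}, and work over $\kk$. By Lemma~\ref{lem:thick}(4), $C(n)$-modules are the same as modules over the weight $n$ part of $\sB$. Consider the induction functor
\[
\Psi=\sB\otimes_{\sT(\sZ)}-,\qquad\text{and put}\quad X_w=\Psi(M_w)\quad\text{for each word }w\text{ in }\sF.
\]
This functor is monoidal, because it is induction along a monoidal functor.

Expanding in powers of $z$ shows that $\gr\sB=\sT(\sZ[z])$ is a direct sum of projective $\sT(\sZ)$-modules on either side. The same then holds for $\sB$. Hence $\Psi$ is exact, and $\Psi(M)$ is filtered with associated graded $M[z]:=\gr\sB\otimes_{\sT(\sZ)}M$. The module $M[z]$ is obtained by evaluating $M$ on $V\otimes\kk[z]^*$, one $z$-degree at a time. Indeed, both constructions are exact and agree on projectives. In particular,
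\begin{equation}\label{eq:grX}
(\gr X_w)(V)=\bigotimes\nolimits_s\tG^{a_s}\big(\Hom(V,x_s)[z]\big).
\end{equation}
The natural map $\Psi\Res M\to\Res\Psi M$ is an isomorphism, since it is one on associated graded modules.

We filter $\Hom(X_w,X_{w'})$ by the amount by which a map raises the filtration.

\begin{lem}\label{lem:grEnd}
The associated graded of the category of modules $X_w$ is $\sT(\sF[z])$.
\end{lem}
\begin{proof}
Taking symbols embeds $\gr\Hom(X_w,X_{w'})$ into
\[
\Hom_{\gr\sB}(M_w[z],M_{w'}[z])=\Hom_{\sT(\sZ)}(M_w,M_{w'}[z]).
\]
By~\eqref{eq:grX}, $M_{w'}[z]$ is a direct sum of modules $M_{w''}$ over $\sT(\sZ)$. Lemma~\ref{lem:double} therefore identifies this space with $\Hom_{\sT(\sF[z])}(w,w')$. The identification respects composition and products.

By~\eqref{eq:diagrams} and (F1), the monoidal category $\sT(\sF[z])$ is generated by $\sT(\sF)$ and by the rings $\Lambda_a\subset\End(x^{(a)})$. Morphisms of $\sT(\sF)$ lift through $\Psi$. The elements of $\Lambda_a$ lift to the central elements of $R(a\delta)$ given by symmetric polynomials in the dots of colour $0$. So the embedding is onto.
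\end{proof}

\begin{thm}\label{thm:imaginary}
In type ADE, for any field and any convex preorder, there exists a polyhereditary imaginary tower. Its strata are labelled by multipartitions $(\lambda^v)_{v\in\sF}$, and its polynomial algebras are $\bigotimes_{v,a}\Lambda_{\lambda^v_a-\lambda^v_{a+1}}$.
\end{thm}
\begin{proof}
All assertions are stable under field extension, so we let $\kk$ be a prime field. Suppose first that the preorder is balanced. Let $\cQ(n)$ be the additive closure of the modules $X_w$ of weight $n\delta$. It contains $C(n)$, and it is closed under products.

By~\eqref{eq:ResQ}, $\cQ$ is closed under restriction, and $\Res(X_w\circ X_{w'})$ is isomorphic to the sum of its Mackey layers. So crossings exist by Lemma~\ref{lem:Miyata}. A projective $C(n)$-module $P$ restricts to a sum of projective $\sT_n(\sZ)$-modules, and these are injective by Lemma~\ref{lem:double}. Hence
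\[
\Ext^{>0}_{C(n)}(X_w,P)=\Ext^{>0}_{\sT_n(\sZ)}(M_w,P)=0.
\]
Thus $\cQ$ is an imaginary tower.

Let $H=\End(\bigoplus X_w)$. By Lemma~\ref{lem:grEnd} and Proposition~\ref{prop:model}, $\gr H$ has a heredity sequence consisting of idempotents of $H$. Let $f$ be the first of them. The symmetric polynomials on the strands generate a commutative subalgebra of $fHf$, and their symbols generate $\gr(fHf)$. So $fHf$ is commutative with polynomial associated graded, and is itself a polynomial algebra. Lifting bases shows that $Hf$ and $fH$ are free over it. The map $Hf\otimes_{fHf}fH\to H$ is injective, as it is so on the associated graded. Moreover $\gr(H/HfH)=\gr H/(f)$. We repeat the argument in this quotient, and conclude that $H$ is polyhereditary with the same polynomial algebras as $\gr H$.

For other preorders we use the reflection functors of~\cite{Mur2}, as in~\cite{Mur3}; see also~\cite{KKOP}. For each $i$ there is a monoidal equivalence $\mathcal T_i$ from modules without prefix $\alpha_i$ to modules without suffix $\alpha_i$, which acts on weights by $s_i$. Let $\theta(\alpha_i)>0$. In weight $n\delta$, the source contains the $\theta$-cuspidal modules, and the target contains the $s_i\theta$-cuspidal ones.

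Let $L$ be a simple module of weight $n\delta$ in the source which is not $\theta$-cuspidal. Choosing a prefix that maximizes $\theta$, we write $L$ as a quotient of $M\circ M'$. Both factors lie in the source, and $\theta$ is positive on the weight of $M$. Hence $\mathcal T_iL$ is not $s_i\theta$-cuspidal. The same argument applies to the inverse functor. So $\mathcal T_i$ restricts to a monoidal equivalence between the two imaginary cuspidal categories.

By adjunction this equivalence commutes with $\Res_{a\delta,b\delta}$. By Lemma~\ref{lem:Miyata} it preserves the existence of crossings. It therefore transports polyhereditary imaginary towers. Every $\theta$ is related to a balanced one by a sequence of reflections $s_i$ with $i\in I'$, which finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Apply Theorem~\ref{thm:lift} to the tower of Theorem~\ref{thm:imaginary}. The algebras $A(\alpha)$ are covers, because $R(\alpha)\in\cP(\alpha)$. Part (2) holds for any tower. The category $\sF$ has $r$ objects. Parts (1) and (3) now follow from the description of the standard modules in Theorem~\ref{thm:lift}, together with Theorem~\ref{thm:Murata}(2).\qed

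\begin{rmk}\label{rmk:duality}
In types $D$ and $E$, the up and down maps in $\sF$ are not dual to each other. This cannot be avoided; compare the failure of cellularity in~\cite{ET}. Suppose that a polyhereditary cover of $\sZ[z]$ had an anti-involution fixing a complete set of primitive idempotents. Its left and right standard modules would then have equal characters. The cover is finite over $\kk[z]$, so each $B_s$ is $\kk$, or $\kk[u]$ with $\deg u\in\{1,2\}$.

Compare the poles at $q=1$ of the graded dimensions. We find that the matrix $(\dim\Hom(\sP_i,\sP_j))$ is the Gram matrix of some vectors $v_i$ with nonnegative integer coordinates. Let $i$ be the trivalent vertex. The vectors of its three neighbours have disjoint supports, and each of these meets the support of $v_i$. This contradicts $(v_i,v_i)=2$.
\end{rmk}

\end{document}
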